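\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lpk}{\operatorname{pk}^{(\ell)}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A direct count of lattice points in enriched chain polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

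\begin{abstract}
Ohsugi and Tsuchiya expressed the $h^*$-polynomial of the enriched chain polytope $\Ec_P$ of a poset $P$ through the left peaks of the linear extensions of $P$, and deduced that it is $\gamma$-positive.
We give a short proof from the definitions, without enriched $P$-partitions.
Sorting assigns a signed linear extension to each lattice point, and the sum over the signs factors letter by letter.
Separately, we build a triangulation of $\Ec_P$ from the cross polytope by subdividing edges.
This shows that $\Ec_P$ has a flag regular unimodular triangulation, and that its $\gamma$-polynomial counts the faces of a flag complex.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Pc\subset\RR^n$ be an $n$-dimensional \emph{lattice polytope}, that is, the convex hull of finitely many points of $\ZZ^n$.
Its \emph{Ehrhart polynomial} $L_\Pc(m)=|m\Pc\cap\ZZ^n|$ and its \emph{$h^*$-polynomial} are related by
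\[
\sum_{m\ge0}L_\Pc(m)\,t^m=\frac{h^*(\Pc,t)}{(1-t)^{n+1}}.
\]
If a polynomial of degree $n$ has the form $\sum_i\gamma_i\,t^i(1+t)^{n-2i}$, then $\sum_i\gamma_it^i$ is its \emph{$\gamma$-polynomial}, and it is \emph{$\gamma$-positive} when every $\gamma_i\ge0$.

Let $P$ be a poset on $[n]=\{1,\dots,n\}$.
Stanley's \emph{chain polytope} $\Cc_P$ \cite{StanleyTwo} has the indicator vectors of the antichains of $P$ as its vertices.
Ohsugi and Tsuchiya \cite{OT} allowed signs, and defined the \emph{enriched chain polytope}
\[
\Ec_P=\conv\Big\{\sum_{i\in A}\pm\eb_i : A\text{ is a possibly empty antichain of }P\Big\},
\]
where $\eb_1,\dots,\eb_n$ is the standard basis of $\RR^n$.
Relabeling $P$ only permutes coordinates, so we assume throughout that $P$ is \emph{naturally labeled}: $j<_Pi$ implies $j<i$.
We write $\Lc(P)$ for the set of linear extensions $\pi=(\pi_1,\dots,\pi_n)$ of $P$, and always put $\pi_0=0$.
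Let $\lpk(\pi)$ count the \emph{left peaks} of $\pi$, the indices $k\in[n-1]$ with $\pi_{k-1}<\pi_k>\pi_{k+1}$.
The \emph{left peak polynomial} of $P$ is $W_P^{(\ell)}(t)=\sum_{\pi\in\Lc(P)}t^{\lpk(\pi)}$.
Our purpose is to give a simple proof of the main theorem of \cite{OT}.

\begin{Theorem}[{\cite[Theorem 0.3]{OT}}]\label{thm:main}
Every naturally labeled poset $P$ on $[n]$ satisfies
\[
h^*(\Ec_P,t)=(1+t)^n\,W_P^{(\ell)}\!\left(\frac{4t}{(1+t)^2}\right).
\]
Hence $h^*(\Ec_P,t)$ is $\gamma$-positive, with $\gamma$-polynomial $W_P^{(\ell)}(4t)$.
It has only real roots exactly when $W_P^{(\ell)}(t)$ does.
\end{Theorem}

The proof in \cite{OT} matches lattice points with left enriched $P$-partitions.
It then quotes their generating function from Petersen \cite[Theorem 4.6]{Petersen}, whose work extends Stembridge's theory \cite{Stembridge}.
Okada and Tsuchiya \cite[Section 5.2]{OkT} gave another proof of the $\gamma$-positivity, through a triangulation which is an order complex.
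The $\gamma$-positivity, though not the formula, also follows from Theorem~\ref{thm:flag} below and Choi's recent proof \cite{Choi} of Gal's conjecture \cite{Gal}.

Section~\ref{sec:main} contains a complete proof of Theorem~\ref{thm:main} which quotes no other result.
It uses one observation twice: when two distinct nonnegative integers are given signs, their order is decided by the sign of the larger one.
This turns each half-open orthant of $\Ec_P$ into a count of ordinary $(P,\omega)$-partitions, and it makes the sum over the orthants a product.
The ingredients have known sources.
The recursion~\eqref{eq:f} is Stanley's transfer map \cite{StanleyTwo}, and the sorting step is his basic lemma on $(P,\omega)$-partitions \cite{StanleyMem}.
Signed labelings occur in \cite[Section 3]{Stembridge}, and the sum over signs is the one familiar from the Eulerian polynomials of type B \cite[Chapter 13]{PetersenBook}.
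Our contribution is to apply them to the polytope itself, so that enriched partitions and their generating function are not needed.

The rest of the paper is not used for Theorem~\ref{thm:main}.
In Sections~\ref{sec:flag} and~\ref{sec:gamma} we derive two further results of \cite{OT} from one sequence of edge subdivisions, without Gr\"obner bases or decorated permutations.
Recall that a lattice polytope is \emph{reflexive} if it is cut out by inequalities $\lambda(\xb)\le1$ with integral linear forms $\lambda$.
A simplicial complex is \emph{flag} if every clique of its graph is a face.

\begin{Theorem}[{\cite[Theorem 0.1]{OT}}]\label{thm:flag}
The polytope $\Ec_P$ is reflexive.
It has a flag regular unimodular triangulation in which the origin is a vertex of all maximal simplices.
\end{Theorem}

\begin{Theorem}[{cf.\ \cite[Section 3]{OT}}]\label{thm:gamma}
There is a flag simplicial complex $\Gamma$ whose $f$-polynomial $\sum_{F\in\Gamma}t^{|F|}$ is the $\gamma$-polynomial of $h^*(\Ec_P,t)$.
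\end{Theorem}

Our complex $\Gamma$ is not the one proposed in \cite{OT}; Remark~\ref{rem:NP} gives the reason.

\section{Signed linear extensions and the $h^*$-polynomial of $\Ec_P$}\label{sec:main}

This section is devoted to Theorem~\ref{thm:main}.
Adjoin to $P$ a least element $0$.
For $\xb\in\ZZ^n$, define $f=f_\xb$ by
\begin{equation}\label{eq:f}
f(0)=0,\qquad f(i)=|x_i|+\max_{j<_Pi}f(j)\quad(i\in[n]).
\end{equation}
Thus $f(i)$ is the largest sum $\sum_{j\in C}|x_j|$ over the chains $C\subset[n]$ with top element $i$.

\begin{Lemma}\label{lem:member}
Let $m\ge0$ be an integer.
A point $\xb\in\ZZ^n$ lies in $m\Ec_P$ if and only if $f_\xb(i)\le m$ for all $i$.
\end{Lemma}

\begin{proof}
A chain $C$ meets an antichain at most once, so $\sum_{j\in C}|x_j|\le m$ on $m\Ec_P$ by convexity.
Conversely, let $f=f_\xb\le m$.
For $s\in[m]$, the set $A_s=\{i : f(i)-|x_i|<s\le f(i)\}$ is an antichain, because $j<_Pi$ gives $f(j)\le f(i)-|x_i|$.
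Each $i$ lies in exactly $|x_i|$ of these sets.
So $\xb$ is the sum of the $m$ points $\sum_{i\in A_s}\sgn(x_i)\eb_i$ of $\Ec_P$.
\end{proof}

Given $\eps\in\{\pm1\}^n$, put $\omega(0)=0$ and $\omega(i)=\eps_i\,i$.
The observation mentioned in the introduction is that
\begin{equation}\label{eq:key}
\text{for }0\le j<i\le n,\qquad \omega(j)>\omega(i)\iff\eps_i=-1.
\end{equation}
For $\pi\in\Lc(P)$, let $\Des(\pi,\eps)=\{k\in[n] : \omega(\pi_{k-1})>\omega(\pi_k)\}$.

\begin{Lemma}\label{lem:descent}
We have $\displaystyle h^*(\Ec_P,t)=\sum_{\pi\in\Lc(P)}\ \sum_{\eps\in\{\pm1\}^n}t^{|\Des(\pi,\eps)|}$.
\end{Lemma}

\begin{proof}
Fix $\eps$, and consider the lattice points $\xb$ of $m\Ec_P$ with $x_i<0$ exactly when $\eps_i=-1$.
By \eqref{eq:f} and Lemma~\ref{lem:member}, $\xb\mapsto f_\xb$ is a bijection from these points onto the maps $f:\{0,\dots,n\}\to\{0,\dots,m\}$ with $f(0)=0$ and
\begin{equation}\label{eq:part}
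j<_Pi\ \Longrightarrow\ f(j)\le f(i),\text{ strictly if }\eps_i=-1.
\end{equation}
The inverse is given by $x_i=\eps_i\,(f(i)-\max_{j<_Pi}f(j))$.

Sort the elements $i=0,\dots,n$ in increasing lexicographic order of the pairs $(f(i),\omega(i))$.
By \eqref{eq:key}, condition \eqref{eq:part} says exactly that the sorted list is $(0,\pi_1,\dots,\pi_n)$ for some $\pi\in\Lc(P)$.
The maps which produce a given $\pi$ are those with
\[
0=f(\pi_0)\le f(\pi_1)\le\dots\le f(\pi_n)\le m,
\]
where the $k$th inequality is strict for $k\in\Des(\pi,\eps)$.
The $n+1$ gaps in this sequence are arbitrary nonnegative integers with sum $m$, except that those indexed by $\Des(\pi,\eps)$ are positive.
Hence the pair $(\pi,\eps)$ contributes $t^{|\Des(\pi,\eps)|}/(1-t)^{n+1}$ to $\sum_mL_{\Ec_P}(m)t^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\pi$, and let each of the $n$ adjacent pairs $(\pi_{k-1},\pi_k)$ be \emph{owned} by its larger letter.
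By \eqref{eq:key}, whether $k\in\Des(\pi,\eps)$ depends only on the sign of the owner, and changing that sign reverses the answer.
So the sum over $\eps$ in Lemma~\ref{lem:descent} is a product with one factor for each letter $1,\dots,n$.
The factor is
\begin{itemize}
\item $2$ if the letter owns no pair;
\item $1+t$ if it owns one pair;
\item $2t$ if it owns two, since for either sign exactly one of them is a descent.
\end{itemize}
The letters owning two pairs are the $p=\lpk(\pi)$ letters at left peaks.
As $n$ letters own $n$ pairs in total, $p$ letters own none and $n-2p$ own one.
The product is therefore $(4t)^p(1+t)^{n-2p}$.
Summing over $\pi$ proves the formula and the $\gamma$-positivity.

Only $(1,2,\dots,n)$ has no left peak, so $W_P^{(\ell)}(t)=\prod_{s=1}^d(1+c_st)$ with nonzero complex numbers $c_s$ and $2d\le n$.
The formula becomes
\[
h^*(\Ec_P,t)=(1+t)^{n-2d}\prod_{s=1}^d\big(t^2+(2+4c_s)t+1\big).
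\]
If all roots of $h^*(\Ec_P,t)$ are real, then so is every $c_s$.
Conversely, if every $c_s$ is real, then $c_s>0$, because $W_P^{(\ell)}$ has no positive root.
Each quadratic factor then has discriminant $16c_s(1+c_s)>0$.
\end{proof}

\begin{Remark}
The Ehrhart polynomial identity \cite[Theorem 0.2]{OT} can be read off from \eqref{eq:part}.
Taking $j=0$ shows that $\eps_i=-1$ forces $f(i)>0$, so the map $g(i)=\eps_if(i)$ determines $\eps$ and $f$.
The maps $g:[n]\to\{0,\pm1,\dots,\pm m\}$ so obtained are those for which $j<_Pi$ implies $|g(j)|\le|g(i)|$, strictly if $g(i)<0$.
These are by definition the left enriched $P$-partitions.
Hence $L_{\Ec_P}(m)$ is the left enriched order polynomial of $P$.
\end{Remark}

\section{Edge subdivisions}\label{sec:flag}

We turn to Theorem~\ref{thm:flag}.
The extra element $0$ is no longer used.
The complexes below have vectors of $\ZZ^n$ as vertices.
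Let $\Sigma_n$ be the boundary of the cross polytope, with facets $\{\pm\eb_1,\dots,\pm\eb_n\}$.
To \emph{subdivide} an edge $\{\ub,\vb\}$ is to replace each facet containing it by the two facets obtained by substituting $\wb=\ub+\vb$ for $\ub$ or for $\vb$.
The first lemma is standard.

\begin{Lemma}\label{lem:sub}
Let $\Delta$ arise from $\Sigma_n$ by edge subdivisions.
Then $\Delta$ is flag, its facets are bases of $\ZZ^n$, and the cones over its faces form a complete fan.
The maximal cones are the domains of linearity of a convex function $\phi$.
\end{Lemma}

\begin{proof}
All of this holds for $\Sigma_n$, with $\phi=\sum_i|x_i|$.
A subdivision cuts some cones in two and turns bases into bases.
A clique $F$ of the new complex does not contain both $\ub$ and $\vb$.
If $\wb\notin F$, then $F$ is an old clique; otherwise $(F\setminus\{\wb\})\cup\{\ub,\vb\}$ is one.
In both cases the old clique is an old face, so $F$ is a new face.
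Finally, lower the value of $\phi$ at $\wb$ slightly and extend linearly on the new cones.
This makes $\phi$ strictly convex across the new walls and keeps it so across the old ones.
\end{proof}

For $\pi\in\Lc(P)$ and $\eps\in\{\pm1\}^n$, put
\[
\vb_k=\sum_{i\in\min\{\pi_k,\dots,\pi_n\}}\eps_i\eb_i\qquad(k\in[n]),
\]
where $\min$ denotes the set of minimal elements with respect to $<_P$.
Let $\Delta_P$ be the complex whose facets are all these sets $\{\vb_1,\dots,\vb_n\}$.
It comes from reflecting Stanley's triangulation of $\Cc_P$ \cite{StanleyTwo} into every orthant, as in \cite{KOS,OkT}.
We use only the following property.

\begin{Proposition}\label{prop:sub}
The complex $\Delta_P$ arises from $\Sigma_n$ by edge subdivisions.
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
Let $Q=P\setminus\{n\}$.
The subdivisions for $Q$ turn $\Sigma_n$ into the complex with facets $\{\vb_1,\dots,\vb_{n-1},\eb\}$, where $\eb=\pm\eb_n$ and $\{\vb_1,\dots,\vb_{n-1}\}$ is the facet of $\Delta_Q$ given by some $\sigma\in\Lc(Q)$ and some signs.
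For a vertex $\vb$ of $\Delta_Q$, let $U(\vb)$ be the filter of $Q$ generated by the support of $\vb$.
Thus $U(\vb_k)=\{\sigma_k,\dots,\sigma_{n-1}\}$.
Subdivide the edges $\{\vb,\pm\eb_n\}$ for which no element of $U(\vb)$ is below $n$ in $P$, in weakly decreasing order of $|U(\vb)|$.

In the facet above we subdivide $\{\vb_r,\eb\},\dots,\{\vb_{n-1},\eb\}$ in this order, where $r\in[n]$ is least such that none of $\sigma_r,\dots,\sigma_{n-1}$ is below $n$.
Each step splits off a facet without $\eb$, which is not touched again.
With $\vb_n=\mathbf 0$, the resulting facets are
\[
\{\vb_1,\dots,\vb_{r-1},\ \vb_r+\eb,\dots,\vb_k+\eb,\ \vb_k,\dots,\vb_{n-1}\}\qquad(r\le k\le n).
\]
This is the facet of $\Delta_P$ given by inserting $n$ into $\sigma$ at position $k$.
These insertions produce exactly the linear extensions of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Fix $\pi$ and $\eps$.
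Form a chain $C$ by starting at $\pi_n$ and passing, as long as possible, to the rightmost letter of $\pi$ that is below the current one in $P$.
By construction, the least element of $C\cap\{\pi_k,\dots,\pi_n\}$ is minimal in $\{\pi_k,\dots,\pi_n\}$.
So $\lambda(\xb)=\sum_{i\in C}\eps_ix_i$ equals $1$ at every $\vb_k$, while $\lambda\le1$ on $\Ec_P$.
Hence $\Ec_P$ meets the cone over $\{\vb_1,\dots,\vb_n\}$ in the simplex $\conv\{\mathbf 0,\vb_1,\dots,\vb_n\}$.

By Proposition~\ref{prop:sub} and Lemma~\ref{lem:sub}, these simplices form a flag unimodular triangulation of $\Ec_P$, and the restriction of $\phi$ shows that it is regular.
Since the cones cover $\RR^n$, the inequalities $\lambda\le1$ cut out $\Ec_P$, so $\Ec_P$ is reflexive.
\end{proof}

The \emph{$h$-polynomial} of a $(d-1)$-dimensional complex $\Delta$ is $h(\Delta,t)=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}$.
Each point of $\ZZ^n$ is uniquely a combination of the vertices of a face of $\Delta_P$ with positive integer coefficients.
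It lies in $m\Ec_P$ exactly when these coefficients sum to at most $m$.
Therefore
\begin{equation}\label{eq:h}
h^*(\Ec_P,t)=h(\Delta_P,t).
\end{equation}

\section{A flag complex for the $\gamma$-polynomial}\label{sec:gamma}

By Proposition~\ref{prop:sub} and \eqref{eq:h}, Theorem~\ref{thm:gamma} is a case of the next result, due to Aisbett \cite{Aisbett} and Volodin \cite{Volodin}.
We include a proof, which follows Aisbett's construction.
For a simplicial sphere $\Delta$, write $\gamma(\Delta)$ for the $\gamma$-polynomial of $h(\Delta,t)$.
Suspension multiplies $h$ by $1+t$, and so preserves $\gamma$.
Subdividing an edge $E$ adds $t(1+t)$ times the $f$-polynomial of the link $\lk E$ to that of $\Delta$.
It therefore adds $t\,h(\lk E,t)$ to $h$, and $t\,\gamma(\lk E)$ to $\gamma$.

\begin{Proposition}[\cite{Aisbett,Volodin}]
If $\Delta$ arises from $\Sigma_n$ by edge subdivisions, then $\gamma(\Delta)$ is the $f$-polynomial of the clique complex of a graph.
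\end{Proposition}

\begin{proof}
We construct a graph $G$, and a set $K(\vb)$ of vertices of $G$ for each vertex $\vb$ of $\Delta$, such that
\begin{equation}\label{eq:K}
\gamma(\lk F)=c(K(F))\qquad\text{for all }F\in\Delta.
\end{equation}
Here $K(F)=\bigcap_{\vb\in F}K(\vb)$, with $K(\emptyset)$ the vertex set of $G$, and $c(K)=\sum t^{|S|}$ is summed over the cliques $S\subset K$, including the empty one.
The case $F=\emptyset$ is the proposition.
For $\Sigma_n$ every link has $\gamma=1$, and we take $G$ empty.

Now subdivide $E=\{\ub,\vb\}$, with new vertex $\wb$.
Add to $G$ a vertex $z$ whose set of neighbors is $K(E)$.
Put $K(\wb)=K(E)$, and add $z$ to the sets attached to the vertices of $\lk E$.
Let $F$ be a face of the new complex.
Below, $K$ and $\lk$ refer to the old data.
\begin{itemize}
\item
Suppose $F\in\lk E$.
The link of $F$ is subdivided at $E$, and $K(F)$ gains $z$.
The two sides of \eqref{eq:K} increase by $t\,\gamma(\lk(F\cup E))$ and $t\,c(K(F\cup E))$, which are equal.
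\item
Suppose $F\notin\lk E$ and $\wb\notin F$.
By flagness some vertex of $F$ is not in $\lk E$, so $K(F)$ is unchanged.
The link of $F$ is also unchanged, except that if $F$ contains one end of $E$, the other end is renamed $\wb$.
\item
Suppose $\wb\in F$, and let $H=(F\setminus\{\wb\})\cup E$.
The new set attached to $F$ is $K(H)$.
The new link of $F$ is $\lk H$ if $F$ meets $E$, and the suspension of $\lk H$ otherwise.
\end{itemize}
In each case \eqref{eq:K} holds for the new complex.
\end{proof}

\begin{Remark}\label{rem:NP}
The complex proposed in \cite[Section 3]{OT} is built from the decorated permutations of \cite[Section 4.1]{NP}, in which a colored bar follows each left peak.
Its flagness rests on the assertion that every clique of one-bar permutations comes from a decorated permutation.
With the definitions in the arXiv versions of these papers, the assertion fails for $n=7$.
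Give all bars the same color.
The decorated permutations
\[
7|34|1256,\qquad 347|56|12,\qquad 7|3456|12
\]
show that $7|123456$, $347|1256$ and $34567|12$ are pairwise adjacent.
A decorated permutation with these three vertices would have $3$ or $4$ in position $3$, and $5$ or $6$ in position $4$.
It would also have a bar, hence a descent, between these positions, which is impossible.
For this reason Theorem~\ref{thm:gamma} asserts the existence of a flag complex, as the abstract of \cite{OT} does, and is proved with a different one.
\end{Remark}

\end{document}
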